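\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\kbar}{{\overline k}}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\Abar}{{\overline A}}
\newcommand{\Gbar}{{\overline G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}

\title[Galois sections and division points]{Galois sections and division points of the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a variety over a perfect field $k$, assumed smooth, projective and geometrically integral. Write $\kbar$ for an algebraic closure of $k$, and put $\Gamma=\Gal(\kbar|k)$ and $\Xbar=X\times_k\kbar$. With any geometric point of $\Xbar$ as base point, the \'etale fundamental groups form an extension
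\begin{equation}\label{piex}
1\to\pi_1(\Xbar)\to\pi_1(X)\to\Gamma\to 1
\end{equation}
(\cite{sga1}, IX.6.1). A rational point of $X$ splits it, and Grothendieck's Section Conjecture predicts the converse for curves of genus at least 2 over number fields. One way of showing that (\ref{piex}) does not split is to pass to a quotient extension with abelian kernel.

The quotient considered here comes from the Albanese variety $\Alb_X$. The Albanese map induces a surjection $\rho$ from $\pi_1(\Xbar)$ onto the full Tate module $T(\Alb_X(\kbar))$ (\cite{kala}, Lemma 5). Setting $\Pi=\pi_1(X)/\ker\rho$, one gets an extension
\begin{equation}\label{pi}
1\to T(\Alb_X(\kbar))\to\Pi\to\Gamma\to 1 .
\end{equation}
Up to isomorphism it does not depend on the base point. One also has the Albanese torsor $\Alb^1_X$, a $k$-torsor under $\Alb_X$. It comes with a $k$-morphism $\alpha:X\to\Alb^1_X$ that is universal among morphisms from $X$ to torsors under abelian varieties, and that remains universal over $\kbar$ (\cite{witt}, Appendix A). Harari and Szamuely found that this torsor governs the splitting of (\ref{pi}).

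\begin{theo}[\cite{hs}, Theorem 1.2]\label{main}
For every perfect field $k$ and every smooth, projective, geometrically integral $k$-variety $X$, the following are equivalent.

a) Extension (\ref{pi}) is split by a continuous homomorphism $\Gamma\to\Pi$.

b) The maximal divisible subgroup of $H^1(k,\Alb_X)$ contains $[\Alb^1_X]$.
\end{theo}

The purpose of this note is to give a short and elementary proof of this theorem, valid in every characteristic.

The proof in \cite{hs} studies the class of (\ref{pi}) in continuous $H^2$, one prime $\ell$ at a time, after transferring it to Jannsen's cohomology of inverse systems \cite{jannsen}. At each finite level a lemma of Skorobogatov (\cite{skobook}, Lemma 2.4.5) identifies the class with a coboundary of $[\Alb^1_X]$. Because of a $\varprojlim^1$ term, these identifications must then be made compatible on $2$-cocycles. Finally, the kernel of the coboundary map is computed using Jannsen's result that the $H^2$ in question has no nonzero $\ell$-divisible subgroup. For later accounts and uses of the criterion, see Chapter 13 of Stix's book \cite{stix} and the work of \c Ciperiani and Stix \cite{cs}. Divisible torsors had been studied earlier by Welters \cite{welters}, in connection with the $\ell$-adic Leray spectral sequence.

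We do not compute an obstruction class, but write down all the sections. Dividing the generic point of $X$ by all integers in the Albanese variety gives an explicit model of $\Pi$. In this model a continuous section is just a homomorphism from $\Q$ to the group of continuous $1$-cocycles $\Gamma\to\Alb_X(\kbar)$ that sends $1$ to the cocycle of $\Alb^1_X$. Both implications follow at once, for all primes together. The argument involves no $H^2$, no derived limits and neither of the results of Jannsen and Skorobogatov. Beyond the definition of (\ref{pi}), it uses two textbook facts.
\begin{itemize}
\item[(F1)] Multiplication by an integer $n>0$ on an abelian variety is finite and surjective (\cite{mumford}, \S 6).
\item[(F2)] The absolute Galois group of the function field of a normal integral variety maps onto its fundamental group, based at the geometric generic point (\cite{sga1}, V.8.2).
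\end{itemize}

The tools have a history. Letting a Galois group act on a compatible system of division points is the basic construction of Kummer theory for abelian varieties (Bashmakov \cite{bash}, Ribet \cite{ribet}). Jones and Rouse \cite{jr} record this action in a semidirect product, and Bays, Gavrilovich and Hils \cite{bgh} apply Kummer theory to generic points over an algebraically closed field. At finite level, the elements of our model correspond to the semilinear automorphisms that appear in the proof of Skorobogatov's lemma, as recalled after Lemma 2.3 of \cite{hs}. The description of the maximal divisible subgroup by homomorphisms from $\Q$ is standard (see e.g.\ \cite{cs}, \S 1). What we have not met in the literature is the resulting direct passage from sections to divisibility in the group of cocycles.

The whole proof is in Section \ref{secproof}. Section \ref{secrel} is a complement, showing how the same model gives the intermediate results of \cite{hs}.

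\section{Proof of Theorem \ref{main}}\label{secproof}

Put $A=\Alb_X$, $W=\Alb^1_X$ and $T=T(A(\kbar))=\varprojlim\,{}_nA(\kbar)$, where the left index denotes $n$-torsion. Fix a point $w\in W(\kbar)$. The formula
$$
c(\sigma)=w-\sigma w
$$
defines a continuous $1$-cocycle $c:\Gamma\to A(\kbar)$. Its class is $[W]$, up to a conventional sign that does not affect the theorem.

We first recall the definition of $\rho$. Multiplication by $n$ on $\Abar=A\times_k\kbar$ factors as a purely inseparable isogeny $\Abar\to A_n$, which is bijective on points with values in algebraically closed fields, followed by an \'etale isogeny $A_n\to\Abar$. (If $n$ is invertible in $k$, then $A_n=\Abar$.) Pull back the latter along the Albanese map $\Xbar\to\Abar$, $x\mapsto\alpha(x)-w$. This gives a finite \'etale cover of $\Xbar$. Its fibre over a point $\xi\in\Xbar(\Omega)$, with $\Omega$ algebraically closed, is
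\begin{equation}\label{fibre}
\{y\in A(\Omega):\ ny=\alpha(\xi)-w\}.
\end{equation}
An element $g\in\pi_1(\Xbar,\xi)$ acts on this set as translation by some $\rho_n(g)\in{}_nA(\kbar)$, and $\rho(g)=(\rho_n(g))_n$.

Now consider the group
$$
V=\Hom(\Q,A(\kbar)),
$$
on which $\Gamma$ acts through its action on $A(\kbar)$. Give $V$ the topology of pointwise convergence, with $A(\kbar)$ discrete. The semidirect product $V\rtimes\Gamma$, with law $(v,\sigma)(v',\sigma')=(v+\sigma v',\sigma\sigma')$, is a Hausdorff topological group. As $c$ is a cocycle,
$$
E=\{(v,\sigma)\in V\rtimes\Gamma:\ v(1)=c(\sigma)\}
$$
is a subgroup. The kernel of the projection $E\to\Gamma$ consists of the $v\in V$ with $v(1)=0$. We identify it with $T$ by $v\mapsto(v(1/n))_n$.

\begin{prop}\label{model}
There is an isomorphism of topological groups $\Pi\cong E$ commuting with the projections to $\Gamma$.
\end{prop}

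Before proving it we record a standard lemma. Write $\Div(H)$ for the maximal divisible subgroup of an abelian group $H$.

\begin{lem}\label{div}
Let $H$ be an abelian group and $h\in H$.

a) One has $h\in\Div(H)$ if and only if $h=f(1)$ for some homomorphism $f:\Q\to H$.

b) Let $B\subset H$ be a divisible subgroup. Then $h\in\Div(H)$ if and only if the class of $h$ lies in $\Div(H/B)$.
\end{lem}

\begin{proof}
Homomorphic images of divisible groups are divisible, which gives one implication in each part. If $h\in\Div(H)$, choose successively $h_n\in\Div(H)$ with $h_1=h$ and $nh_n=h_{n-1}$, and put $f(m/n!)=mh_n$. This proves $a)$. The preimage of $\Div(H/B)$ in $H$ is an extension of one divisible group by another, hence is divisible. This proves $b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Let $\Omega$ be an algebraic closure of the function field $\kbar(X)$, and take the generic point $\xi\in X(\Omega)=\Xbar(\Omega)$ as base point. Consider the absolute Galois groups $G=\Aut(\Omega|k(X))$ and $\Gbar=\Aut(\Omega|\kbar(X))$, so that $G/\Gbar=\Gamma$. By (F2) they map onto $\pi_1(X)$ and $\pi_1(\Xbar)$ respectively. We may therefore view $\rho$ as a surjection $\Gbar\to T$, and if $N$ denotes its kernel, then $\Pi=G/N$.

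The group $A(\Omega)$ is divisible by (F1). Lemma \ref{div} $a)$ thus provides a homomorphism
$$
u:\Q\to A(\Omega)\qquad\text{with}\qquad u(1)=\alpha(\xi)-w .
$$
For $g\in G$ with image $\sigma\in\Gamma$, define a homomorphism $v_g:\Q\to A(\Omega)$ by
$$
v_g(q)=g(u(q))-u(q).
$$
The point $\alpha(\xi)$ lies in $W(k(X))$, so it is fixed by $g$. Hence
$$
v_g(1)=(\alpha(\xi)-\sigma w)-(\alpha(\xi)-w)=c(\sigma).
$$
In particular $n\,v_g(m/n)=m\,c(\sigma)$ lies in $A(\kbar)$. Since multiplication by $n$ is finite and $\kbar$ is algebraically closed, $v_g(m/n)$ itself lies in $A(\kbar)$. So $v_g\in V$, and we have a map
$$
\varphi:G\to E,\qquad g\mapsto(v_g,\sigma)
$$
commuting with the projections to $\Gamma$. It is a homomorphism because $v_{gh}=v_g+gv_h$. It is continuous because each point $u(q)$ has open stabilizer in $G$.

The point $u(1/n)$ belongs to the fibre (\ref{fibre}), so $v_g(1/n)=\rho_n(g)$ for $g\in\Gbar$. In other words, the restriction of $\varphi$ to $\Gbar$ is the surjection $\rho:\Gbar\to T$. As $\ker\varphi\subset\Gbar$, it follows that $\ker\varphi=N$. The image of $\varphi$ contains $T$ and maps onto $\Gamma$, so it is all of $E$. Thus $\varphi$ induces a continuous bijective homomorphism $\Pi\to E$. This is a homeomorphism, since $\Pi$ is compact and $E$ is Hausdorff.
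\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z^1$ be the group of continuous $1$-cocycles $\Gamma\to A(\kbar)$ and $B^1$ the subgroup of coboundaries, so that $H^1(k,A)=Z^1/B^1$. By Proposition \ref{model} we may replace $\Pi$ by $E$.

A set-theoretic section of $E\to\Gamma$ has the form $\sigma\mapsto(f(\,\cdot\,,\sigma),\sigma)$, where
$$
f:\Q\times\Gamma\to A(\kbar)
$$
is any map that is additive in the first variable and satisfies $f(1,\,\cdot\,)=c$. By the definition of the group law, the section is a homomorphism exactly when each $f(q,\,\cdot\,)$ is a $1$-cocycle. By the definition of the topology, it is continuous exactly when each $f(q,\,\cdot\,)$ is continuous. Exchanging the two variables therefore gives a bijection
\begin{equation}\label{bij}
\left\{\begin{array}{c}\text{continuous homomorphic}\\ \text{sections of }E\to\Gamma\end{array}\right\}
\longleftrightarrow
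\left\{\begin{array}{c}\text{homomorphisms }\Q\to Z^1\\ \text{sending $1$ to $c$}\end{array}\right\}.
\end{equation}
By Lemma \ref{div} $a)$, these sets are nonempty if and only if $c\in\Div(Z^1)$. The group $B^1$ is a quotient of $A(\kbar)$, so it is divisible by (F1). By Lemma \ref{div} $b)$, the condition $c\in\Div(Z^1)$ is therefore equivalent to $[W]\in\Div(H^1(k,A))$.
\end{proof}

\begin{rema}\label{surj}
The surjectivity of $\rho$ is part of the definition of (\ref{pi}). For completeness, here is the classical argument. Let $H$ be the image of $\rho_n$, viewed as a subgroup of $A_n$. The \'etale cover $A_n/H\to\Abar$ becomes trivial over $\Xbar$, so the Albanese map lifts to the abelian variety $A_n/H$. By the universal property, $A_n/H\to\Abar$ then has a section. Being connected, this cover has degree 1, so $H={}_nA(\kbar)$. Thus every $\rho_n$ is onto, and so is $\rho$ by compactness.
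\end{rema}

\begin{rema}
Statement (F1) also holds for semi-abelian varieties. Hence the proof and Remark \ref{surj} apply unchanged when $X$ is only quasi-projective, with $A$ and $W$ the generalized Albanese variety and torsor. This is the extension indicated in Remark 2.4 of \cite{hs}.
\end{rema}

\section{Relation with the cohomological proof}\label{secrel}

Harari and Szamuely deduce Theorem \ref{main} from an $\ell$-adic version of it. To obtain that version it is enough to replace $\Q$ by a subgroup $R$ containing $\Z$. Put $T_R=\Hom(R/\Z,A(\kbar))$. Divisible groups are injective $\Z$-modules, so the restriction map $T=T_\Q\to T_R$ is onto. Let $\Pi_R$ be the quotient of $\Pi$ by its kernel.

\begin{prop}\label{propR}
The projection $\Pi_R\to\Gamma$ is split by a continuous homomorphism if and only if some homomorphism $R\to H^1(k,A)$ sends $1$ to $[W]$.
\end{prop}

\begin{proof}
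Define $E_R$ like $E$, with $R$ in place of $\Q$. Restriction gives a continuous homomorphism $E\to E_R$ over $\Gamma$, which induces the surjection $T\to T_R$ on kernels. By Proposition \ref{model} it identifies $\Pi_R$ with $E_R$. As in (\ref{bij}), the continuous homomorphic sections correspond to the homomorphisms $R\to Z^1$ sending $1$ to $c$. Since $B^1$ is divisible, we have $Z^1\cong B^1\oplus H^1(k,A)$, and every element of $B^1$ is the image of $1$ under a homomorphism $R\to B^1$. The proposition follows.
\end{proof}

For $R=\Z[1/\ell]$ the group $T_R$ is the $\ell$-adic Tate module. By the argument of Lemma \ref{div} $a)$, the condition then says that $[W]$ lies in the maximal $\ell$-divisible subgroup of $H^1(k,A)$. This is Proposition 2.1 of \cite{hs}. For $R=\frac1n\Z$ the condition says that $[W]$ is a multiple of $n$.

\begin{rema}
The class of (\ref{pi}) can also be read off from $E$. Evaluation at $1$ gives an exact sequence
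$$
0\to T\to V\to A(\kbar)\to 0 .
$$
Lift the locally constant map $c$ to a locally constant map $b:\Gamma\to V$. Then $\sigma\mapsto(b(\sigma),\sigma)$ is a continuous set-theoretic section of $E\to\Gamma$, with factor set $b(\sigma)+\sigma b(\tau)-b(\sigma\tau)$. So the class of (\ref{pi}) in $H^2_{\rm cont}(\Gamma,T)$ is the image of $[c]$ under the connecting map. This is the counterpart, for continuous cochains, of Proposition 2.2 of \cite{hs}.
\end{rema}

\end{document}
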